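\documentclass[peerreview,12pt]{IEEEtran}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{problem}{Problem}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}
\newtheorem{prop}{Proposition}
\newtheorem{definition}{Definition}
\newcommand{\enp}{\hfill\rule{2.2mm}{2.6mm}}
\newcommand{\rr}{\mathbf{r}}
\newcommand{\qq}{\mathbf{q}}
\newcommand{\bb}{\mathbf{b}}
\newcommand{\BB}{\mathbf{B}}
\newcommand{\uu}{\mathbf{u}}
\newcommand{\vv}{\mathbf{v}}
\newcommand{\zz}{\mathbf{0}}

\begin{document}
\title{A Short Proof of the Optimality of FlowRight on an Energy Harvesting Broadcast Link}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Offline minimization of the transmission completion time on a two-user energy harvesting broadcast link is considered. Antepli, Uysal-Biyikoglu and Erkal showed that the FlowRight algorithm, which repeatedly optimizes pairs of adjacent epochs, solves this problem. A short, self-contained proof of their theorem is given, for the same class of rate regions. One tangent inequality shows that a schedule obeying three conditions at each harvest instant is the only feasible schedule to finish by its own completion time. Applied to pairs of epochs, this fact yields the convergence of FlowRight. Applied to the whole schedule, it yields optimality and uniqueness. The structure of the optimal schedule is obtained as a consequence.
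\end{abstract}

\begin{IEEEkeywords}
Energy harvesting, packet scheduling, broadcast channel, FlowRight, convergence.
\end{IEEEkeywords}

\section{Introduction}

Energy-efficient packet scheduling began with the problem of meeting a deadline with the least energy~\cite{UPE02}. Yang and Ulukus~\cite{YU} studied a sender whose energy arrives at known instants, and asked for the earliest time at which it can finish. Antepli, Uysal-Biyikoglu and Erkal~\cite{AUE} posed this question on a broadcast link and adapted to it the FlowRight algorithm of~\cite{UE04}. Their main result~\cite[Theorem~5]{AUE} is that the schedule returned by FlowRight is optimal.\footnote{Statement numbers in~\cite{AUE} refer to the arXiv version.}

In this paper, we give a simpler proof of that result. The original proof develops, over six lemmas and four theorems, the structure of the optimal schedule and that of the algorithm's output. It then compares the two, case by case, from the first epoch in which they differ. The later DuOpt algorithm, which reduces to FlowRight when all data are present at the start, is analyzed on the same plan~\cite{EOU}. Both papers infer that the iterations stop because the completion times decrease and are bounded below. This alone gives neither finite termination nor convergence of the rates. We therefore take the returned schedule to be the limit of the iterates, as the notation of~\cite{AUE} indicates, and prove that this limit exists.

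The argument rests on one statement (Theorem~\ref{thm:taut}): a \emph{taut} schedule, defined by conditions on adjacent epochs, is the only feasible schedule that ends by its own completion time. Each step of FlowRight makes a pair of epochs taut. If an iteration gains no time, its last step changes nothing, by uniqueness. Then the step before it gained no time either, and so on back to the first. Every pair is thus taut, so the whole schedule is taut, and hence optimal. The same reasoning works in the limit. Nothing has to be known in advance about the optimal schedule, not even its existence.

Several ingredients come from earlier work. The taut conditions are the structural properties found in~\cite{AUE} and, independently, in the form of a cut-off power, by Yang, Ozel and Ulukus~\cite{YOU}. The name refers to the string picture of Zafer and Modiano~\cite{ZM}. Our weights are explicit Lagrange multipliers for the program studied in~\cite{YOU}, and combining tangents with summation by parts is the classical way to prove majorization inequalities. The two perturbations in Lemma~\ref{lmm:pair} correspond to Lemmas~1 and~6 of~\cite{AUE}, and the use of limit points follows Zangwill~\cite{Zan}. Devillers and G\"und\"uz~\cite{DG} give a short derivation of the optimal structure for weighted throughput, but neither~\cite{DG} nor~\cite{YOU} analyzes FlowRight. Our contribution is to let one uniqueness statement, used locally and globally, replace the separate structure theorems, the comparison of schedules and the gap propagation argument. No result of these works is assumed.

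Section~\ref{sec:bc} describes the rate region. Section~\ref{sec:probdef} states the problem and treats taut schedules. FlowRight is analyzed in Section~\ref{sec:solution}. Section~\ref{sec:example} gives an example, and Section~\ref{sec:conclusion} concludes.

\section{Broadcast Channel}
\label{sec:bc}

Let $g(\rr)$ be the least power that supports the rate pair $\rr=(r_1,r_2)\in\mathbb{R}_+^2$. For the AWGN broadcast channel with noise variance $\sigma^2$ and power gains $s_1>s_2>0$,
\begin{equation}
\label{eq:awgn}
g(\rr)=\sigma^2\left(\frac{4^{r_2}-1}{s_2}+\frac{(4^{r_1}-1)4^{r_2}}{s_1}\right).
\end{equation}
User~1 is called the stronger user. Only the following will be used.

\underline{Properties of the rate region:}
\begin{enumerate}
\item $g(\rr)=\Phi(r_2+G(r_1))$, where $\Phi,G:\mathbb{R}_+\to\mathbb{R}_+$ are differentiable, strictly increasing, strictly convex, and zero at $0$.
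\item $g$ is strictly convex.
\item $g(\rr)/|\rr|\to\infty$ as $|\rr|\to\infty$.
\end{enumerate}

In~\cite{AUE}, $g$ is smooth and strictly convex, and the weaker user's rate $h_2(P,r_1)$ at power $P$ is monotone and concave in each argument, with zero mixed derivative. It is also taken for granted there that a single harvest leads to a positive minimum transmission time, without which the local optimization is undefined.

\begin{prop}
\label{prop:g}
Properties 1--3 hold for~\eqref{eq:awgn}, and for every rate region satisfying these assumptions of~\cite{AUE}.
\end{prop}

\emph{Proof.} See the Appendix.

Property 3 says that bounded energy carries few bits in a short time:
\begin{equation}
\label{eq:short}
\text{if $\ell\to0$ and $\ell\, g(\bb/\ell)$ stays bounded, then $\bb\to\zz$.}
\end{equation}
In particular, for fixed $\bb\ne\zz$ the energy $\ell\, g(\bb/\ell)$ tends to infinity as $\ell\to0$. It is continuous in $\ell$, and it is strictly decreasing because $g$ is strictly convex and $g(\zz)=0$.

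\section{Problem Definition}
\label{sec:probdef}

The sender holds $\BB=(B_1,B_2)\neq\zz$ bits for the two users. Energies $E_1>0$ and $E_2,E_3,\ldots\geq0$ arrive at times $0=t_1<t_2<\cdots$, finitely many in any bounded interval. Epoch $i$ is $[t_i,t_{i+1})$ and has length $\xi_i$. If there is a last harvest, its epoch is unbounded. Put $A_i=E_1+\cdots+E_i$.

A \emph{schedule} is a measurable function $\rr:[0,\infty)\to\mathbb{R}_+^2$ that vanishes after some finite time. The earliest such time is its \emph{completion time}. Schedules that agree almost everywhere are identified.

\begin{problem}
\label{pr:main}
Minimize the completion time over the \emph{feasible} schedules, that is, those with
\[
\int_0^\infty \rr(t)\,dt=\BB,\qquad
\int_0^{t_{i+1}}g(\rr(t))\,dt\le A_i\quad\text{for all } i .
\]
\end{problem}

We assume that a feasible schedule exists, and write $T^{\rm opt}$ for the infimum. When the $i$th inequality is an equality, we say that \emph{the battery is empty after epoch $i$}.

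\begin{definition}
\label{def:taut}
A feasible schedule with completion time $T\in(t_n,t_{n+1}]$ is \emph{taut} if it uses a constant pair $\rr_i=(r_{1i},r_{2i})$ in each epoch $i\le n$ up to time $T$, the battery is empty after epoch $n$, and for each $i<n$:
\begin{enumerate}
\item[(a)] $\rr_i\le\rr_{i+1}$ in both components;
\item[(b)] $\rr_i=\rr_{i+1}$ unless the battery is empty after epoch $i$;
\item[(c)] $r_{1i}=r_{1(i+1)}$ unless $r_{2i}=0$.
\end{enumerate}
\end{definition}

A taut schedule never pauses. Indeed, by (b) it uses $\rr_1$ until the battery is first empty, so $\rr_1\ne\zz$ because $E_1>0$. By (a), every $\rr_i$ is then nonzero.

\begin{theorem}
\label{thm:taut}
A taut schedule with completion time $T$ is the only feasible schedule that ends by time $T$. In particular, it is the unique optimal schedule.
\end{theorem}

\emph{Proof.} Let $\rho=r_{1n}$. If $r_{2i}>0$, then (a) and (c) give $r_{1i}=\rho$. Hence for each $i$, either $r_{1i}=\rho$, or $r_{2i}=0$ and $0<r_{1i}<\rho$. Put $w_i=1$ in the first case and $w_i=G'(\rho)/G'(r_{1i})>1$ in the second. Define
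\[
\nu_i=\frac{w_i}{\Phi'(r_{2i}+G(r_{1i}))}>0,
\qquad\text{so that}\qquad
\nu_i\nabla g(\rr_i)=(G'(\rho),\,w_i).
\]
By (a), the $\nu_i$ are nonincreasing. By (b), $\nu_i=\nu_{i+1}$ unless the battery is empty after epoch $i$. For every $\qq\in\mathbb{R}_+^2$, convexity gives
\begin{align}
\nu_i\,[g(\qq)-g(\rr_i)]
&\ge G'(\rho)(q_1-r_{1i})+w_i(q_2-r_{2i})\nonumber\\
&\ge G'(\rho)(q_1-r_{1i})+(q_2-r_{2i}).
\label{eq:tangent}
\end{align}
The first inequality is strict unless $\qq=\rr_i$. The second holds because $w_i>1$ only when $r_{2i}=0$.

Let $\qq(t)$ be a feasible schedule that ends by $T$. Integrate~\eqref{eq:tangent} over $[0,T]$, using index $i$ in epoch $i$. The right side gives $0$, since both schedules deliver $\BB$. Let $\Delta_i$ be the energy spent by $\qq$ minus that spent by $\rr$ in the first $i$ epochs. With $\Delta_0=\nu_{n+1}=0$, the left side gives
\[
\sum_{i=1}^n\nu_i(\Delta_i-\Delta_{i-1})
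=\sum_{i=1}^n(\nu_i-\nu_{i+1})\Delta_i\le0,
\]
because $\nu_i>\nu_{i+1}$ only when $\rr$ has emptied the battery, and then $\Delta_i\le0$. So~\eqref{eq:tangent} is an equality almost everywhere, and $\qq=\rr$. \enp

We need to produce a taut schedule directly only when there are two harvests.

\begin{lemma}
\label{lmm:pair}
Suppose that the only harvests are $c>0$ at time $0$ and $e-c\geq0$ at time $\xi$, and that $\bb\ne\zz$ bits can be delivered. Then a taut schedule exists.
\end{lemma}

\emph{Proof.} If $\xi g(\bb/\xi)\le c$, choose $\ell\le\xi$ with $\ell g(\bb/\ell)=c$. Sending at rate $\bb/\ell$ for time $\ell$ is taut.

Otherwise, Jensen's inequality shows that no feasible schedule ends by time $\xi$. Consider using a pair $\uu$ for time $\xi$ and then a pair $\vv$ for time $\ell>0$, subject to
\begin{equation}
\label{eq:pair}
\xi\uu+\ell\vv=\bb,\qquad \xi g(\uu)\le c,\qquad \xi g(\uu)+\ell g(\vv)\le e .
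\end{equation}
Averaging a feasible schedule before and after time $\xi$ gives a solution of~\eqref{eq:pair}. The value of $\ell$ cannot approach $0$, since by~\eqref{eq:short} that would force $\xi g(\bb/\xi)\le c$. By compactness, there is a solution with least $\ell$. Every solution with this $\ell$ spends exactly $e$, or the second slot could be shortened. If $\uu=\vv$ we are done, so let $\uu\ne\vv$.

First move $\uu$ and $\vv$ slightly toward each other, keeping $\xi\uu+\ell\vv$ fixed. By strict convexity this saves energy, so every such move must violate $\xi g(\uu)\le c$. Hence $\xi g(\uu)=c$, which is (b), and by convexity $g(\uu)<g(\vv)$.

If $u_1=v_1$, then $u_2<v_2$, and (a) and (c) hold. If $u_1\ne v_1$, move $u_1$ and $v_1$ slightly toward each other, keeping fixed $\xi u_1+\ell v_1$ and both powers, that is, $u_2+G(u_1)$ and $v_2+G(v_1)$. As $G$ is strictly convex, user~2 now receives surplus bits, and discarding them saves energy. So this move must be impossible, which means that the slot with the smaller rate for user~1 has rate zero for user~2. That slot has the smaller power, so it is the first. Thus $u_1<v_1$ and $u_2=0$, and again (a) and (c) hold. \enp

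\section{Optimal Offline Scheduling with the FlowRight Algorithm}
\label{sec:solution}

We now recall the algorithm. As in the optimality theorem of~\cite{AUE}, local problems are solved exactly. An instant at which no energy arrives is not counted as a harvest of the given instance, so all $E_i>0$.

A \emph{state} assigns to each of the first $n$ epochs a load $\bb_i\in\mathbb{R}_+^2$ and an energy allotment $e_i\ge0$, with
\[
\sum_{i\le n}\bb_i=\BB,\qquad \bb_n\ne\zz,\qquad
\sum_{m\le i}e_m\le A_i\ \ (i<n),\qquad \sum_{m\le n}e_m=A_n .
\]
In particular, $e_n\ge E_n$. A nonzero load is sent from time $t_i$ at a constant rate, for the duration $\ell_i$ given by $\ell_i g(\bb_i/\ell_i)=e_i$, and we require $\ell_i\le\xi_i$. A zero load has $\ell_i=0$. A state thus describes a feasible schedule with completion time $t_n+\ell_n$.

\textbf{Initialization:} Any state may be used. The choice in~\cite{AUE} is $e_i=E_i$, with rates proportional to $\BB$ until the bits run out. By Jensen's inequality, every feasible schedule also gives a state: record its bits and energy in each epoch, and add the unspent energy to the last epoch used.

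\textbf{Local optimization:} Step $i$ pools the contents of epochs $i$ and $i+1$:
\begin{equation}
\label{eq:local}
\bb=\bb_i+\bb_{i+1},\qquad e=e_i+e_{i+1},\qquad
c=\min\Big\{e,\ A_i-\sum_{m<i}e_m\Big\}.
\end{equation}
If $\bb=\zz$ it does nothing. Otherwise $c\ge\min\{e,E_i\}>0$, and it solves the \emph{local problem} of delivering $\bb$ as early as possible with harvests $c$ at $t_i$ and $e-c$ at $t_{i+1}$. The new $e_i$ is the energy spent in epoch $i$, and the new $e_{i+1}$ is $e-e_i$.

The old contents of the two epochs are feasible for the local problem. By Lemma~\ref{lmm:pair} and Theorem~\ref{thm:taut}, its solution exists, is unique, is taut, and ends no later than they did. If step $n-1$ leaves $\bb_n=\zz$, epoch $n$ is dropped. In that step $e=A_n-\sum_{m<n-1}e_m$, and therefore
\begin{equation}
\label{eq:last}
c=A_{n-1}-\sum_{m<n-1}e_m ,
\end{equation}
so after a drop the remaining allotments sum to $A_{n-1}$. Every step thus produces a state.

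An \emph{iteration} performs steps $1,\ldots,n-1$ in order. Let $T^k$ be the completion time after $k$ iterations. Only the last step touches epoch $n$, so $T^k\le T^{k-1}$. We say that schedules \emph{converge} to a schedule ending at $T$ if their completion times tend to $T$ and their rate pairs converge to its pair in every epoch that begins before $T$.

\begin{lemma}
\label{lmm:limit}
Take a sequence of iterations, not necessarily consecutive or distinct, that all begin and end with the same $n$. Suppose that the completion times before and after them tend to the same limit $T$. Then, along a subsequence, the schedules before and after them converge to one and the same taut schedule.
\end{lemma}

\emph{Proof.} For $n=1$ there is only one state, and it is taut. Let $n\ge2$. Pass to a subsequence along which all loads, allotments and durations converge, both at the start of the iteration and after each step. In the limit, an epoch of positive duration carries its load at a constant rate and consumes its allotment. An epoch of zero duration has zero load, by~\eqref{eq:short}. This gives feasible schedules $S_0$ (at the start) and $S_i$ (after step $i$), all ending by $T$. Put $T_i=\min\{t_{i+2},T\}$. We prove the following for $i=n-1,\ldots,1$, in that order.
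\begin{quote}
\emph{On epochs $i$ and $i+1$, $S_i$ is a taut solution of the limiting local problem~\eqref{eq:local} and ends at $T_i$. Moreover, $S_{i-1}=S_i$.}
\end{quote}
The second assertion follows from the first by Theorem~\ref{thm:taut}. On these two epochs $S_{i-1}$ is feasible for the same problem and ends by $T_i$, and step $i$ touches no other epoch. For the first assertion there are two cases.
\begin{enumerate}
\item $T_i>t_{i+1}$. Then $S_i$ has nonzero rate throughout $[t_{i+1},T_i)$. For $i=n-1$ this holds because $t_n+\ell_n\to T$ and $e_n\ge E_n$. For $i<n-1$ it holds by induction, because $S_i=S_{i+1}$ and taut schedules never pause. So the limiting $e$ and $c$ are positive, and the outputs of step $i$ eventually use both epochs, with durations tending to $\xi_i$ and $T_i-t_{i+1}$. Their two rate pairs therefore converge. The conditions of Definition~\ref{def:taut} are closed, so they pass to the limit.
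\item $T_i=t_{i+1}$, that is, $i=n-1$ and $T=t_n$. After step $n-1$, epoch $n-1$ is fully used and has bounded power, while the power $e_n/\ell_n\ge E_n/\ell_n$ tends to infinity. By (b), eventually $e_{n-1}=c$. So $S_{n-1}$ sends all of $\bb$ over epoch $n-1$, at a constant rate and with energy $c$. This is taut.
\end{enumerate}

Thus all the $S_i$ are one schedule $S$. It has no pause before $T$, so each epoch that begins before $T$ consumes its allotment. At each $t_{i+1}<T$, conditions (a) and (c) are inherited from the local problem. If $\rr_i\ne\rr_{i+1}$ there, then $e_i=c<e$, so~\eqref{eq:local} gives $\sum_{m\le i}e_m=A_i$, which is (b). Finally, the battery is empty at the end. If $T>t_n$, this is because the allotments sum to $A_n$. If $T=t_n$, it follows from Case~2 and~\eqref{eq:last}. Hence $S$ is taut. \enp

\begin{theorem}
\label{thm:main}
Problem~\ref{pr:main} has a unique optimal schedule, and it is taut. From any initial state:
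\begin{enumerate}
\item the schedules produced by FlowRight converge to the optimal schedule, and in particular $T^k\to T^{\rm opt}$;
\item $T^k<T^{k-1}$, unless the schedule was already optimal before iteration $k$, in which case it is left unchanged.
\end{enumerate}
\end{theorem}

\emph{Proof.} Neither $n$ nor $T^k$ ever increases, so $n$ is eventually constant and $T^k$ converges. By Lemma~\ref{lmm:limit}, every subsequence of the schedules has a further subsequence converging to a taut schedule. By Theorem~\ref{thm:taut}, that limit is the unique optimal schedule. Hence the whole sequence converges to it.

If $T^k=T^{k-1}$, then iteration $k$ dropped no epoch, since a drop gives $T^k\le t_n<T^{k-1}$. Apply Lemma~\ref{lmm:limit} to the constant sequence formed by this one iteration. The schedules before and after it are equal and taut, hence optimal. \enp

Theorem~\ref{thm:main} contains Theorem~5 of~\cite{AUE}, together with the descent and convergence claims of its Theorem~3. It also shows that the practical rule of stopping when $T^{k-1}-T^k<\epsilon$ halts for every $\epsilon>0$, with an output that tends to the optimum as $\epsilon\to0$. The structural results of~\cite{AUE} (Lemmas~2 and~5, and Theorems~1, 2 and~4) can now be read off from Definition~\ref{def:taut}.

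\begin{corollary}
In the optimal schedule, which is the limit of FlowRight:
\begin{enumerate}
\item the power and both rates are constant within epochs and nondecreasing up to $T^{\rm opt}$;
\item each maximal band of constant power consumes exactly the energy harvested in it;
\item the stronger user's rate changes only after an epoch in which the weaker user's rate is zero;
\item if $B_1,B_2>0$, both transmissions end at $T^{\rm opt}$.
\end{enumerate}
\end{corollary}

\emph{Proof.} Parts 1 and 4 follow from (a), and Part 3 is (c). Part 2 follows from (b) and the empty battery at the end. \enp

\section{A Numerical Example}
\label{sec:example}

Theorem~\ref{thm:taut} allows optimality to be checked by hand. Take $\sigma^2=s_1=1$ and $s_2=1/2$, so that $g(\rr)=4^{r_2}(4^{r_1}+1)-2$. Let energies $1,12,4,9$ arrive at times $0,1,2,3$, and let $\BB=(3,\tfrac32)$. Use the pairs $(\tfrac12,0)$, $(1,\tfrac12)$, $(1,\tfrac12)$, $(1,1)$ for durations $1,1,1,\tfrac12$. This delivers $\BB$ with powers $1,8,8,18$. The cumulative consumption is $1,9,17,26$, against cumulative harvests of $1,13,17,26$. The schedule is taut, so $T^{\rm opt}=3.5$. The weights $\nu_i$ that certify this are proportional to $8,2,2,1$.

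\section{Conclusions and Future Work}
\label{sec:conclusion}

The convergence and optimality of FlowRight follow from a uniqueness statement for taut schedules and the solution of the two-harvest problem. Since the limit is taken by compactness, the proof gives no bound on the number of iterations. The roughly quadratic growth in the number of epochs observed in the simulations of~\cite{AUE} is not established here. It would also be of interest to extend the argument to data that arrive during transmission, as in~\cite{EOU}.

\section{Appendix}

\subsection{Proof of Proposition~\ref{prop:g}}

For~\eqref{eq:awgn}, put $\gamma=s_2/s_1\in(0,1)$ and
\[
\Phi(x)=\frac{\sigma^2}{s_2}(4^x-1),\qquad G(r)=\log_4(1-\gamma+\gamma4^{r}).
\]
Substitution gives $g(\rr)=\Phi(r_2+G(r_1))$. Both $\Phi'$ and $G'(r)=\gamma4^r/(1-\gamma+\gamma4^r)$ are positive and strictly increasing, so Property~1 holds, and $\Phi(x)/x\to\infty$.

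For a region as in~\cite{AUE}, the zero mixed derivative says that $h_2(P,0)-h_2(P,r_1)$ does not depend on $P$. Call this quantity $G(r_1)$. It is convex and increasing, and $G(0)=0$. Let $\Phi=g(0,\cdot)$, the inverse of $h_2(\cdot,0)$. Then $r_2=h_2(P,r_1)$ reads $P=\Phi(r_2+G(r_1))$. The function $\Phi$ is strictly convex because $g$ is. So is $G$, since otherwise $g$ would be constant on a segment. This gives Property~1. If the nondecreasing ratio $\Phi(x)/x$ were bounded, a large enough harvest could deliver $B_2$ bits to user~2 in an arbitrarily short time. Hence $\Phi(x)/x\to\infty$ here too.

In both cases, Property~2 follows from Property~1. On a segment along which $r_1$ varies, $r_2+G(r_1)$ is strictly convex, and $\Phi$ is convex and strictly increasing. On a segment along which $r_1$ is constant, use the strict convexity of $\Phi$. Property~3 follows from $\Phi(x)/x\to\infty$ and $G(r_1)\ge G(1)(r_1-1)$. \enp

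\begin{thebibliography}{9}

\bibitem{UPE02}
E.~Uysal-Biyikoglu, B.~Prabhakar, and A.~El~Gamal, ``Energy-efficient packet transmission over a wireless link,'' \emph{IEEE/ACM Trans. Netw.}, vol.~10, no.~4, 2002.

\bibitem{YU}
J.~Yang and S.~Ulukus, ``Optimal packet scheduling in an energy harvesting communication system,'' arXiv:1010.1295, 2010.

\bibitem{AUE}
M.~A. Antepli, E.~Uysal-Biyikoglu, and H.~Erkal, ``Optimal packet scheduling on an energy harvesting broadcast link,'' \emph{IEEE J. Sel. Areas Commun.}, vol.~29, no.~8, pp.~1721--1731, 2011; arXiv:1010.4876.

\bibitem{UE04}
E.~Uysal-Biyikoglu and A.~El~Gamal, ``On adaptive transmission for energy efficiency in wireless data networks,'' \emph{IEEE Trans. Inf. Theory}, vol.~50, no.~12, 2004.

\bibitem{EOU}
H.~Erkal, F.~M. Ozcelik, and E.~Uysal-Biyikoglu, ``Optimal offline broadcast scheduling with an energy harvesting transmitter,'' \emph{EURASIP J. Wireless Commun. Netw.}, article~197, 2013; arXiv:1111.6502.

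\bibitem{YOU}
J.~Yang, O.~Ozel, and S.~Ulukus, ``Broadcasting with an energy harvesting rechargeable transmitter,'' arXiv:1010.2993, 2010.

\bibitem{ZM}
M.~A. Zafer and E.~Modiano, ``A calculus approach to energy-efficient data transmission with quality-of-service constraints,'' \emph{IEEE/ACM Trans. Netw.}, vol.~17, no.~3, pp.~898--911, 2009.

\bibitem{Zan}
W.~I. Zangwill, \emph{Nonlinear Programming: A Unified Approach}. Prentice-Hall, 1969.

\bibitem{DG}
B.~Devillers and D.~G\"und\"uz, ``A general framework for the optimization of energy harvesting communication systems with battery imperfections,'' arXiv:1109.5490, 2011.

\end{thebibliography}
\end{document}
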